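# Mean-field equations for cigar- and disk-shaped Bose and Fermi superfluids beyond the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the three-dimensional (3D) Gross-Pitaevskii equation and the density-functional equation of a Fermi superfluid, we obtain parameter-free one- (1D) and two-dimensional (2D) equations containing the complete leading correction to the adiabatic approximation. Let $\varepsilon$ be the ratio of the weak to the tight trap frequency. At any fixed point of the crossover from weak coupling to the Thomas-Fermi regime, we prove that the new equations give the 3D density and current with error $O(\varepsilon^4)$. This holds in the interior of the cloud, for ground states and for smooth nonlinear flows that have not reached the edge. An adiabatic equation has an error of at least order $\varepsilon^2$, whatever its nonlinear term. In the Thomas-Fermi limit with $\varepsilon=1/4$, the error in the squared breathing frequency falls by a factor of 14 to 26.

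## 1. Introduction

A trapped Bose-Einstein condensate (BEC) obeys the Gross-Pitaevskii (GP) equation, and a paired Fermi superfluid is often modelled by a similar density-functional (DF) equation. In cigar- and disk-shaped traps one would like to eliminate the tightly confined coordinates. This is hardest when the interaction energy is comparable with the transverse level spacing, because the transverse profile then depends on the local density.

The usual remedy is the adiabatic approximation. It gives a 1D or 2D Schrödinger equation whose nonlinear term is the transverse chemical potential $\mu(n)$. Salasnich, Parola and Reatto [1] and Adhikari and Salasnich [2] computed this term from a Gaussian ansatz, and Muñoz Mateo and Delgado [3] used interpolation. Buitrago and Adhikari (BA) [4] gave interpolation formulae for both geometries and both kinds of superfluid. With one adjusted constant each, these match their tabulated numerical values of $\mu$ to within 1.6%. The exact $\mu(n)$ has also been used [5].

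Some non-adiabatic effects are known. Kamchatnov and Shchesnovich (KS) [6] made the width of a Gaussian profile dynamical, but their model keeps the Gaussian equation of state, which is about 6% too high for a dense cigar-shaped BEC. The correction to linear sound in a uniform Thomas-Fermi (TF) cylinder was found in [7] and generalized by Crépin, Leyronas and Chevy (CLC) [8]. A recent variational method keeps the exact ground-state profile but allows only global dilations [9]. The rigorous reductions of the dynamics known to us [10, 11], including higher-order ones, need an interaction energy small compared with the transverse level spacing.

Here we find the full leading correction for nonlinear, inhomogeneous flows throughout the crossover, and we prove an error bound. The gain is two powers of $\varepsilon$ over the best possible adiabatic equation. The equations have the Green-Naghdi structure known from water waves and bubbly liquids [12]. The proof adapts the modulated-energy method [13], together with two devices from elliptic theory: division by a reference solution [14] and the test function of [15].

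Section 2 states the reduced equations and the error bounds, and section 3 proves them. Section 4 gives analytic limits and treats sound, breathing oscillation and free expansion. Section 5 summarizes the results and their restrictions.

## 2. 3D-1D and 3D-2D reductions of the GP and DF equations

Let $y\in\mathbb R^d$ be the tight coordinates and $x$ the remaining $D=3-d$ coordinates. A cigar has $d=2$ and $\varepsilon=\lambda$, and a disk has $d=1$ and $\varepsilon=1/\lambda$, where $\lambda$ is the ratio of axial to radial frequency.

We use oscillator units of the tight trap, with the pair mass for fermions. We multiply the weakly confined coordinates and the time by $\varepsilon$, and absorb the repulsive coupling constant into $\psi$. Both 3D equations of BA then become

$$
i\varepsilon\psi_t=\Big[-\tfrac12\tilde\nabla^2+\tfrac12y^2+V(x,t)+|\psi|^{2\gamma}\Big]\psi,\qquad \tilde\nabla=(\varepsilon\nabla_x,\nabla_y). \tag{1}
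$$

Here $\gamma=1$ for a BEC, and $\gamma=2/3$ for fermions at the Bardeen-Cooper-Schrieffer and unitarity limits. The harmonic trap is $V=x^2/2$. We write $E[\psi]$ for the energy of (1). The reduced density and current are

$$
n_\psi=\int|\psi|^2dy,\qquad j_\psi=\varepsilon\int{\rm Im}(\bar\psi\nabla_x\psi)\,dy .
$$

For a cigar-shaped BEC, $n_\psi$ equals $4\pi an_1$ in the notation of BA. The crossover is the regime $n_\psi=O(1)$.

### 2.1. The reduced equations

Let $f(y;n)>0$ be the transverse ground state:

$$
\big[-\tfrac12\nabla_y^2+\tfrac12y^2+f^{2\gamma}\big]f=\mu(n)f,\qquad\int f^2dy=n. \tag{2}
$$

By the standard convexity and rearrangement arguments (see [16] for $\gamma=1$), it is unique, smooth, radial and decreasing, and $\mu$ runs from $d/2$ to $\infty$. A prime will mean $\partial/\partial n$. Put $p=f^2/n$ and define $\chi(y;n)$ by

$$
-\nabla_y\cdot(p\nabla_y\chi)=p',\qquad\int p\chi\,dy=0. \tag{3}
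$$

Thus $\nabla_y\chi$ is the transverse displacement per unit change of $n$. The two coefficients we need besides $\mu$ are a stiffness and a transverse inertia:

$$
K(n)=\int f'^2dy=\frac1{4n}+n\int[(\sqrt p\,)']^2dy,\qquad m(n)=\int p|\nabla_y\chi|^2dy. \tag{4}
$$

Both follow from (2) by quadrature. Indeed, if $P(r;n)=\int_{|y|<r}p\,dy$, then (3) gives $m=\int_0^\infty P'^2/P_r\,dr$.

Let a dot denote $\partial_t+v\cdot\nabla_x$. The reduced equations for the density $n$, velocity $v$ and phase $\theta$ are

$$
n_t+\nabla\cdot(nv)=0,\qquad v=\nabla\theta-\varepsilon^2m\,\dot n\nabla n, \tag{5}
$$

$$
\theta_t+v\cdot\nabla\theta-\tfrac12v^2+V+\mu(n)+\varepsilon^2Q=0, \tag{6}
$$

$$
Q=nm\ddot n+\tfrac12(nm'-m)\dot n^2-K\nabla^2n-\tfrac12K'|\nabla n|^2. \tag{7}
$$

They are the Euler-Lagrange equations of

$$
\tfrac12nv^2+\tfrac12\varepsilon^2nm\dot n^2-\int_0^n\mu-nV-\tfrac12\varepsilon^2K|\nabla n|^2+\theta\,[n_t+\nabla\cdot(nv)].
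$$

They are Galilei invariant and conserve energy in a static trap. Taking the gradient of (6) eliminates $\theta$:

$$
\dot v+\nabla\big[V+\mu-\varepsilon^2(K\nabla^2n+\tfrac12K'|\nabla n|^2)\big]+\frac{\varepsilon^2}{n}\nabla\big[n^2(m\ddot n+\tfrac12m'\dot n^2)\big]=0. \tag{8}
$$

Setting $m=0$ and $K=1/(4n)$, and replacing $\mu$ by an approximation $\tilde\mu$, gives for $\phi=\sqrt n\,e^{i\theta/\varepsilon}$ the adiabatic equation of [1–4]:

$$
i\varepsilon\phi_t=\big[-\tfrac12\varepsilon^2\nabla^2+V+\tilde\mu(|\phi|^2)\big]\phi. \tag{9}
$$

### 2.2. Accuracy of the reductions

Let $V_0(x)\ge0$ be smooth. Either $x\in\mathbb R^D$ and $V_0\to\infty$ at infinity, or $x$ lies on a flat torus. Fix a chemical potential $\nu>d/2+\min V_0$. Let $\psi_g>0$ be the 3D ground state, which minimizes $E-\nu\int|\psi|^2$. The interior of the cloud is

$$
\Omega=\{x:V_0(x)<\nu-d/2\}.
$$

We drive the system with a smooth potential $V(x,t)$ that equals $V_0$ for $t\le0$ and outside a compact subset of $\Omega$. The difference $V-V_0$ need not be small. Let $\psi$ be any finite-energy solution of (1) with $\psi(0)=\psi_g$. By this we mean a weak solution that conserves the norm and obeys $E(t)\le E(0)+\int_0^t\!\int V_t|\psi|^2$.

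A *regular solution* of the reduced equations up to time $T$ is an $\varepsilon$-dependent family $(n,v,\theta)$ with the following properties on compact subsets of $\Omega$, for small $\varepsilon$.

* The functions $n,1/n,v,\theta$ and all their derivatives are bounded on $[0,T]$, uniformly in $\varepsilon$.
* Equations (5) and (6) hold exactly, or with remainders that are $O(\varepsilon^4)$ together with all derivatives.
* For $t\le0$, and for $x$ outside a fixed compact set $\Gamma\subset\Omega$, the state is at rest: $V=V_0$, $n_t=0$, $v=0$ and $\theta=-\nu t$.

Such solutions exist. At $\varepsilon=0$, equations (5) and (6) are the Euler equations. They are symmetrizable hyperbolic because $\mu'>0$ (Lemma 1). Hence they have a smooth local solution $(n_0,\theta_0)$ starting from the equilibrium $\mu(n_0)=\nu-V_0$, and disturbances travel at finite speed [17]. Take any $T$ before this solution loses smoothness or positivity, and before the sound front reaches $\partial\Omega$. Solve the linear hyperbolic system

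$$
\begin{aligned}
\partial_tn_1+\nabla\cdot(n_1\nabla\theta_0+n_0\nabla\theta_1)&=\nabla\cdot(nm\dot n\nabla n)_0,\\
\partial_t\theta_1+\nabla\theta_0\cdot\nabla\theta_1+\mu'(n_0)n_1&=-Q_0,
\end{aligned} \tag{10}
$$

where the right sides are evaluated on the Euler solution. For $t\le0$ take $\theta_1=0$ and

$$
n_1=\big(K\nabla^2n_0+\tfrac12K'|\nabla n_0|^2\big)/\mu'(n_0). \tag{11}
$$

Then $n=n_0+\varepsilon^2n_1$, $\theta=\theta_0+\varepsilon^2\theta_1$ and $v=\nabla\theta-\varepsilon^2(m\dot n\nabla n)_0$ form a regular solution.

**Theorem 1.** *For every regular solution and every compact $\Omega'\subset\Omega$ there is a constant $C$ such that, for small $\varepsilon$ and $0\le t\le T$,*

$$
\int_{\Omega'}\big(|n_\psi-n|+|j_\psi-nv|\big)\,dx\le C\varepsilon^4. \tag{12}
$$

No choice of nonlinear term in (9) achieves this, even for the ground state.

**Theorem 2.** *Let $V_0=x^2/2$, and let $\Omega'\subset\Omega$ be a closed ball about the origin. Let $\tilde\mu$ be independent of $\varepsilon$, bounded below and smooth on $(0,\infty)$, with $\tilde\mu'>0$ and with $\nu$ in its range. Let $\phi>0$ be the ground state of (9) with chemical potential $\nu$. Then for some $c>0$ and all small $\varepsilon$,*

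$$
\int_{\Omega'}|n_{\psi_g}-\phi^2|\,dx\ge c\,\varepsilon^2 .
$$

*If $\tilde\mu\ne\mu$ at the central density $n_0(0)$, this error does not tend to zero.*

## 3. Error of the reductions

We first control the tails of $f$. We then build an approximate 3D wave function from the reduced solution and compare it with the true one. Constants $C$ and $c$ do not depend on $\varepsilon$, and $\langle y\rangle=(1+y^2)^{1/2}$.

### 3.1. The transverse profile

Put $a=\ln f$ and

$$
Lb=-\frac{\nabla_y\cdot(f^2\nabla_yb)}{2f^2},\qquad L_+=L+2\gamma f^{2\gamma}.
$$

Both operators are symmetric with weight $f^2$. For $0<\delta<1$ define two Banach spaces of radial functions:

* $Y_\delta$ consists of the $C^1$ functions with $|h|+\langle y\rangle|\nabla h|\le C\langle y\rangle^\delta$.
* $X_\delta$ consists of the $C^2$ functions with $|b|+\langle y\rangle|\nabla b|+\langle y\rangle^2|\nabla\nabla b|\le C\langle y\rangle^\delta$ and $\nabla^2b\in Y_\delta$.

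**Lemma 1.** *For every $\delta\in(0,1)$:*

*(i) $L_+:X_\delta\to Y_\delta$ is invertible. If $h\in Y_\delta$ and $\int f^2h=0$, then $Lb=h$ has a unique solution $b\in X_\delta$ with $\int f^2b=0$.*

*(ii) These inverses depend smoothly on $n$, and $a'$ is a smooth function of $n$ with values in $X_\delta$.*

*(iii) $L_+a'=\mu'>0$ and $K>1/(4n)$.*

*Proof.* Let $r=|y|$. Multiplying (2) by $e^{-y^2/2}$ and integrating over $|y|>r$ gives

$$
-r^{d-1}e^{-r^2/2}(f_r+rf)=\int_r^\infty(d+2f^{2\gamma}-2\mu)\,f\,e^{-s^2/2}s^{d-1}ds .
$$

Since $f$ decreases, $a_r=-r+O(1/r)$ at infinity. Equation (2) then gives $a_{rr}=O(1)$. So the weight $\varpi=r^{d-1}f^2$ has $\varpi_r/\varpi\le-r$ for large $r$, and for every real $k$

$$
\varpi(r)^{-1}\int_r^\infty\varpi(s)s^kds\le Cr^{k-1}\qquad(r\ge1). \tag{13}
$$

If $\int f^2h=0$, the equation $Lb=h$ is solved by

$$
b_r=-2\varpi^{-1}\int_0^r\varpi h=2\varpi^{-1}\int_r^\infty\varpi h .
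$$

The first form shows regularity at the origin. The second, with (13), gives $b_r=O(r^{\delta-1})$. By the equation, $b_{rr}$ grows at most polynomially. Differentiating the equation gives

$$
\varpi^{-1}(\varpi b_{rr})_r=-2h_r-(\varpi_r/\varpi)_r\,b_r=O(r^{\delta-1}),
$$

so $b_{rr}=O(r^{\delta-2})$ by (13). Also $\nabla^2b=-2h-2a_rb_r\in Y_\delta$. Hence $b\in X_\delta$.

The kernel of $L$ consists of the constants, so $L:X_\delta\to Y_\delta$ is Fredholm of index zero. Multiplication by $f^{2\gamma}$ is compact between these spaces, by Gaussian decay and the Arzelà-Ascoli theorem. Finally, $L_+$ is injective because $\int f^2bL_+b>0$ for $b\ne0$. This proves (i).

The function $fe^b$ solves the differential equation in (2) with chemical potential $\hat\mu$ precisely when

$$
Lb-\tfrac12|\nabla b|^2+f^{2\gamma}(e^{2\gamma b}-1)=\hat\mu-\mu .
$$

The left side is a smooth map $X_\delta\to Y_\delta$, since the decay of $f^{2\gamma}$ dominates $e^{C\langle y\rangle^\delta}$. Its derivative at $b=0$ is $L_+$. The implicit function theorem therefore gives a smooth branch $b(\hat\mu)$. These positive solutions are ground states, because the energy is convex in the density.

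Along the branch $\partial_\mu a=L_+^{-1}1$, so $dn/d\mu=2\int f^2L_+^{-1}1>0$. We may thus use $n$ as the parameter, and $L_+a'=\mu'$. The invertible operators $L_+$ and $b\mapsto Lb+\int pb$ then depend smoothly on $n$, and so do their inverses. This proves (ii).

If $K=1/(4n)$, then $p'=0$ and $a'=1/(2n)$. This would make $\gamma f^{2\gamma}/n=\mu'$ independent of $y$, which is impossible. ∎

In particular (3), which reads $L\chi=a'-1/(2n)$, defines $\chi\in X_\delta$.

### 3.2. The 3D wave function

Take a regular solution and evaluate $f$ and $\chi$ at $n(x,t)$. The dot now acts at fixed $y$. We seek $\Psi=Ae^{i\Theta/\varepsilon}$ with

$$
A=f\,e^{\varepsilon^2\zeta b},\qquad\Theta=\theta+\varepsilon^2\zeta\,(S+\varepsilon^2S_1),\qquad S=\dot n\chi. \tag{14}
$$

Here $\zeta=\zeta_0(\varepsilon^8y)$, where $\zeta_0$ is smooth, radial, compactly supported and equal to 1 on the unit ball. Substitution shows that $\Psi$ solves (1) with the extra term $(-R+i\varepsilon I)\Psi$ on the right, where

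$$
R=\Theta_t+\frac{|\tilde\nabla\Theta|^2}{2\varepsilon^2}+\frac{y^2}2+V+A^{2\gamma}-\frac{\tilde\nabla^2A}{2A},\qquad
I=\frac{A_t}A+\frac{\tilde\nabla\cdot(A^2\tilde\nabla\Theta)}{2\varepsilon^2A^2}.
$$

**Lemma 2.** *One can choose $b$ and $S_1$ so that, for $x$ in any compact subset of $\Omega$:*

*(i) $R$, $I$ and their first derivatives in $x,y,t$ are bounded by $C\varepsilon^4\langle y\rangle$.*

*(ii) The quantities $\ln(A/f)$, $\nabla_x\Theta$, $\varepsilon^{-2}\nabla_y\Theta$ and the matrix $B=\varepsilon^{-2}\tilde\nabla\tilde\nabla\Theta$ are bounded, and $|\tilde\nabla\ln A|\le C\langle y\rangle$.*

*(iii) $\int A^2dy=n+O(\varepsilon^4)$ and $\int A^2\nabla_x\Theta\,dy=nv+O(\varepsilon^4)$.*

*(iv) For $t\le0$, and for $x\notin\Gamma$, one has $\Theta=-\nu t$ and $A_t=R_t=I=0$.*

*Proof.* First set $\zeta=1$. Remainders are measured in $Y_\delta$, together with their $x$ and $t$ derivatives. Products cause no difficulty, because Lemma 1 holds for arbitrarily small $\delta$. Equations (2), (5) and (6) give

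$$
R=\varepsilon^2(L_+b+G-Q)+O(\varepsilon^4),\qquad G=\dot S+\tfrac12|\nabla_yS|^2-\frac{\nabla_x^2f}{2f}.
$$

We therefore take $b=L_+^{-1}(Q-G)$.

The form (7) of $Q$ ensures that this correction does not change the reduced density. To see this, note that (3) implies

$$
\int p'g=\int p\nabla_y\chi\cdot\nabla_yg\qquad(g\in X_\delta). \tag{15}
$$

Hence $\int p'\chi=-\int p\chi'=m$ and $m'=\int p'|\nabla_y\chi|^2+2\int p'\chi'$. With $(f^2)'=p+np'$, the three parts of $G$ give

$$
\begin{aligned}
\int(f^2)'\dot S&=nm\ddot n+\dot n^2\Big(n\int p'\chi'-m\Big),\\
\tfrac12\int(f^2)'|\nabla_yS|^2&=\tfrac12\dot n^2\Big(m+n\int p'|\nabla_y\chi|^2\Big),\\
-\int f'\nabla_x^2f&=-K\nabla^2n-\tfrac12K'|\nabla n|^2 .
\end{aligned}
$$

Their sum is $\int(f^2)'G=Q$. Since $\int(f^2)'=1$ and $L_+a'=\mu'$,

$$
\mu'\int f^2b=\int f^2a'L_+b=\tfrac12\int(f^2)'(Q-G)=0. \tag{16}
$$

Next, (5) gives $\nabla_x\Theta=v+\varepsilon^2u+O(\varepsilon^4)$ with $u=m\dot n\nabla n+\nabla_xS$. This field has zero mean:

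$$
\int pu\,dy=\dot n\nabla n\Big(m+\int p\chi'\Big)=0. \tag{17}
$$

The expansion of $I$ is

$$
I=\big(a'\dot n+\tfrac12\nabla\cdot v-LS\big)+\varepsilon^2(J-LS_1)+O(\varepsilon^4),
$$

$$
J=\dot b+\nabla_yb\cdot\nabla_yS+\frac{\nabla_x\cdot(f^2u)}{2f^2}.
$$

The first bracket equals $(\dot n+n\nabla\cdot v)/(2n)=O(\varepsilon^4)$. By (16) and (15),

$$
\int p\dot b=-\dot n\int p'b=-\int p\nabla_yS\cdot\nabla_yb .
$$

Together with (17) this gives $\int f^2J=0$, so we can take $S_1=L^{-1}J$. Now $R$ and $I$ are both $O(\varepsilon^4)$.

Restore the cutoff. Nothing changes for $|y|\le\varepsilon^{-8}$. Multiplication by $\zeta$ is bounded on $X_\delta$ uniformly in $\varepsilon$, so $R$, $I$ and their $x,t$ derivatives remain bounded in $Y_{1/2}$. For $|y|\ge\varepsilon^{-8}$ we have $\langle y\rangle^{1/2}\le\varepsilon^4\langle y\rangle$. This proves (i).

On the support of $\zeta$ we have $\varepsilon^2\langle y\rangle^{1/8}\le C\varepsilon$, so the bounds in $X_{1/8}$ give (ii). Part (iii) follows from (16), (17) and the Gaussian decay of $f$. At rest $S=J=S_1=0$, which gives (iv). ∎

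### 3.3. Stationary states

Write $\rho=|\psi|^2$ and $w=\psi/\Psi$. Define the relative energy density

$$
e=\tfrac12A^2|\tilde\nabla w|^2+F,\qquad F=A^{2\gamma+2}\Phi(|w|^2),\qquad\Phi(s)=\frac{s^{\gamma+1}-1}{\gamma+1}-(s-1),
$$

and put $\bar e(x,t)=\int e\,dy$. We first show that

$$
\int\langle y\rangle^2(|\psi|-A)^2dy\le C\bar e. \tag{18}
$$

The operator $-\frac12\nabla_y^2+\frac12y^2+f^{2\gamma}-\mu$ has the simple ground state $f$, with a gap that is uniform on compact ranges of $n$. It is also bounded below by $y^2/2-\mu$. Its quadratic form therefore dominates $c\langle y\rangle^2$ on functions orthogonal to $f$. With $\alpha=\int p|w|\,dy$, this gives

$$
\int\langle y\rangle^2f^2(|w|-\alpha)^2dy\le C\int f^2\big|\nabla_y|w|\big|^2dy\le C\bar e .
$$

Moreover $\Phi(s)\ge c(\sqrt s-1)^2$ for $s\ge0$, so $\int_{|y|<1}(|w|-1)^2dy\le C\bar e$. The two estimates give $(\alpha-1)^2\le C\bar e$, and (18) follows. By the Cauchy-Schwarz inequality,

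$$
\int\langle y\rangle|\rho-A^2|\,dy\le C(\bar e^{1/2}+\bar e),\qquad\int\langle y\rangle^2\rho\,dy\le C(1+\bar e). \tag{19}
$$

Choose a smooth function $0\le\eta_0(x)\le1$, compactly supported in $\Omega$ and equal to 1 near $\Gamma\cup\Omega'$. Put $\eta=\eta_0^8$ and $\mathcal E(t)=\int\eta\bar e\,dx$. By Young's inequality, for every $\tau>0$,

$$
|\tilde\nabla\eta|+|\tilde\nabla\eta|^2/\eta\le C(\varepsilon\eta_0^7+\varepsilon^2\eta_0^6)\le\tau\eta+C_\tau\varepsilon^8. \tag{20}
$$

We also have the crude bound

$$
\int_{{\rm supp}\,\eta}\bar e\,dx\le C\qquad(0\le t\le T). \tag{21}
$$

Indeed, confinement and repulsion give $E-\nu\int\rho\ge\int\rho-C$, and the left side is nonpositive for $\psi_g$. So the norm and energy are bounded initially, and hence up to time $T$. Lemma 2(ii) then gives (21).

At $t=0$ the function $w=w_0=\psi_g/A$ is positive and solves

$$
-\frac{\tilde\nabla\cdot(A^2\tilde\nabla w)}{2A^2}+(\rho^\gamma-A^{2\gamma}+R)\,w=0 .
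$$

Multiply by $\eta A^2(w-1/w)$ and integrate:

$$
\int\eta\Big[\tfrac12A^2(1+w^{-2})|\tilde\nabla w|^2+(\rho^\gamma-A^{2\gamma}+R)(\rho-A^2)\Big]=-\tfrac12\int A^2(w-w^{-1})\tilde\nabla\eta\cdot\tilde\nabla w .
$$

Convexity gives $F\le(\rho^\gamma-A^{2\gamma})(\rho-A^2)$, and $(w-w^{-1})^2\le2(1+w^{-2})(w-1)^2$. Using half of the gradient term to absorb the right side, we obtain

$$
\tfrac12\mathcal E(0)\le\int\eta|R||\rho-A^2|+\tfrac12\int\frac{|\tilde\nabla\eta|^2}{\eta}(\psi_g-A)^2. \tag{22}
$$

To justify the integration by parts, first multiply $\eta$ by the square of a cutoff in $y$. Its contribution to the last integral vanishes as its radius grows.

Now use Lemma 2(i) and (18)–(21). The right side of (22) is at most

$$
C\varepsilon^4\mathcal E(0)^{1/2}+C(\varepsilon^4+\tau)\mathcal E(0)+C_\tau\varepsilon^8 .
$$

For small $\tau$ and $\varepsilon$ this gives

$$
\mathcal E(0)\le C\varepsilon^8. \tag{23}
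$$

With (19) and Lemma 2(iii), this proves Theorem 1 at $t=0$.

*Proof of Theorem 2.* Work on a small ball about the origin where $\tilde n_0=\tilde\mu^{-1}(\nu-V_0)$ is positive. Let $\tilde n=\tilde n_0+\varepsilon^2\tilde n_1$, where $\tilde n_1$ is given by (11) with $\tilde\mu$ and $K=1/(4n)$. Then $\sqrt{\tilde n}$ solves the stationary form of (9) up to $O(\varepsilon^4)$.

The maximum principle gives $\tilde\mu(\phi^2)\le\nu$, so $\phi$ is bounded and

$$
[\tilde\mu(\phi^2)-\tilde\mu(\tilde n)](\phi^2-\tilde n)\ge c(\phi-\sqrt{\tilde n})^2 .
$$

This replaces (18). The argument leading to (23), with no $y$ variable, now gives $\phi^2=\tilde n+O(\varepsilon^4)$ in $L^1$ on a smaller ball.

If $\tilde n_0\not\equiv n_0$ on that ball, the error there tends to a positive constant. Otherwise $\tilde\mu=\mu$ at the densities concerned. At the origin $\nabla n_0=0$ and $\mu'\nabla^2n_0=-D$, so

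$$
n_1(0)-\tilde n_1(0)=-\frac{D}{\mu'^2}\Big(K-\frac1{4n_0}\Big).
$$

This is nonzero by Lemma 1(iii). By continuity, the error is at least $c\varepsilon^2$. ∎

### 3.4. Non-stationary states

Define

$$
h=\tfrac12\big|\tilde\nabla(\psi e^{-i\Theta/\varepsilon})\big|^2+\Big(\frac{y^2}2+V+\Theta_t+\frac{|\tilde\nabla\Theta|^2}{2\varepsilon^2}\Big)\rho+\frac{\rho^{\gamma+1}}{\gamma+1},
$$

and $h_A=\gamma A^{2\gamma+2}/(\gamma+1)-RA^2$. Expanding the square in $e$ gives the pointwise identity

$$
e+R(\rho-A^2)=h+h_A-\tfrac12\tilde\nabla\cdot(\rho\tilde\nabla\ln A). \tag{24}
$$

Put $H(t)=\int(h+\eta h_A)$. We bound $H(t)-H(0)$ from above and from below.

*Upper bound.* Suppose first that $\psi(t)$ is smooth and compactly supported. Continue $A$ beyond the support of $\eta$ as any smooth, positive, time-independent function, and continue $\Theta$ as $-\nu t$. By (24), $H$ then has the same time derivative as $\int[e+R(\rho-A^2)]$, once time-independent terms are dropped.

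Let $\mathcal D=\partial_t+\varepsilon^{-2}\tilde\nabla\Theta\cdot\tilde\nabla$. The equations for $\psi$ and $\Psi$ give

$$
\mathcal Dw=-\frac i\varepsilon(Z+Rw)-Iw,\qquad Z=-\frac{\tilde\nabla\cdot(A^2\tilde\nabla w)}{2A^2}+(\rho^\gamma-A^{2\gamma})w .
$$

We also have

$$
\mathcal DA^2=(2I-{\rm tr}B)A^2,\qquad\mathcal D\tilde\nabla w=\tilde\nabla\mathcal Dw-B\tilde\nabla w,\qquad\frac d{dt}\int A^2g=\int A^2(\mathcal Dg+2Ig).
$$

Consequently, with $\mathcal B=A^2\tilde\nabla\bar w\cdot B\tilde\nabla w+\gamma F\,{\rm tr}B$,

$$
\frac d{dt}\int e=-\int\mathcal B+\int I\big[A^2|\tilde\nabla w|^2+2(\gamma+1)F\big]+2\,{\rm Re}\int A^2\bar Z\,\mathcal Dw .
$$

In the last integral the term $-iZ/\varepsilon$ contributes nothing. The other two terms contribute

$$
-\frac1\varepsilon\int A^2\tilde\nabla R\cdot{\rm Im}(\bar w\tilde\nabla w)-\int A^2\tilde\nabla I\cdot{\rm Re}(\bar w\tilde\nabla w)-\int I\big[A^2|\tilde\nabla w|^2+2\rho(\rho^\gamma-A^{2\gamma})\big].
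$$

The continuity equation for $\psi$ gives

$$
\frac d{dt}\int R(\rho-A^2)=\int(\rho-A^2)\mathcal DR+\frac1\varepsilon\int A^2\tilde\nabla R\cdot{\rm Im}(\bar w\tilde\nabla w)-2\int RIA^2 .
$$

On adding, the terms in $1/\varepsilon$ cancel. Since $(\gamma+1)F-\rho(\rho^\gamma-A^{2\gamma})=-\gamma A^{2\gamma}(\rho-A^2)$, we obtain

$$
\frac{dH}{dt}=\int\Big[-\mathcal B-A^2\tilde\nabla I\cdot{\rm Re}(\bar w\tilde\nabla w)+(\mathcal DR-2\gamma IA^{2\gamma})(\rho-A^2)-2RIA^2\Big]. \tag{25}
$$

By Lemma 2(iv), the integrand vanishes for $x\notin\Gamma$.

For a general finite-energy solution, observe that

$$
\int h=E[\psi]+\int\Big[\rho\big(\Theta_t+\varepsilon^{-2}|\tilde\nabla\Theta|^2\big)-\varepsilon^{-1}\tilde\nabla\Theta\cdot{\rm Im}(\bar\psi\tilde\nabla\psi)\Big].
$$

The last integral evolves according to the local mass and momentum laws. These hold at finite energy, by mollification, because $|\psi|^{2\gamma}\psi\in L^2$. The rate they give is continuous in the energy norm of $\psi(t)$, as is the right side of (25). By density and the energy inequality, the time integral of (25) therefore holds with $\le$.

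Lemma 2 gives $|\mathcal B|\le Ce$. With (19), it bounds the $y$ integral of the remaining terms by $C\varepsilon^4(\bar e^{1/2}+\bar e)+C\varepsilon^8$. Thus

$$
H(t)-H(0)\le C\int_0^t\big(\mathcal E(s)+\varepsilon^8\big)ds. \tag{26}
$$

*Lower bound.* Outside $\Gamma$, identity (24) also holds with $\psi_g$ in place of $A$ and with $R=0$. The corresponding relative energy is nonnegative and vanishes at $t=0$. Integrate that identity against $1-\eta$ and (24) against $\eta$. Adding the results gives

$$
H(t)-H(0)\ge\Big[\mathcal E+\int\eta R(\rho-A^2)\Big]_0^t+\tfrac12\int(\rho-\psi_g^2)\,\tilde\nabla\eta\cdot\tilde\nabla\ln w_0. \tag{27}
$$

The maximum principle gives $\psi_g^{2\gamma}\le\nu$, so $|\tilde\nabla^2\psi_g|\le C\langle y\rangle^2\psi_g$ for $x$ near the support of $\eta$. Apply the Harnack inequality and the interior gradient estimate [18] on balls of radius $1/\langle y\rangle$ in the variables $(x/\varepsilon,y)$. They give $|\tilde\nabla\ln\psi_g|\le C\langle y\rangle$, and hence $|\tilde\nabla\ln w_0|\le C\langle y\rangle$. On the support of $\nabla\eta$, where $A$ does not depend on time, it follows that

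$$
|\rho-\psi_g^2|\,|\tilde\nabla\ln w_0|\le2\big||\psi|-\psi_g\big|\,A|\tilde\nabla w_0|+C\langle y\rangle(|\psi|-\psi_g)^2 .
$$

By (18) at times $0$ and $t$, the $y$ integral of this expression is at most $C[\bar e(t)+\bar e(0)]$. By (20), (21) and (23), the last term of (27) is then at most $\frac14\mathcal E(t)+C\varepsilon^8$ in absolute value. The terms containing $R$ obey the same bound, by (19). Therefore

$$
H(t)-H(0)\ge\tfrac12\mathcal E(t)-C\varepsilon^8. \tag{28}
$$

Equations (26) and (28) and Gronwall's inequality give $\mathcal E(t)\le C\varepsilon^8$ on $[0,T]$. The density estimate in (12) follows from (19) and Lemma 2(iii). For the current we use

$$
j_\psi=\int\big[\rho\nabla_x\Theta+A^2\,{\rm Im}(\bar w\,\varepsilon\nabla_xw)\big]dy .
$$

The first term is $nv+O(\varepsilon^4)$ in $L^1(\Omega')$, again by (19) and Lemma 2. The second has norm at most $\|\psi\|_2(2\mathcal E)^{1/2}$. This completes the proof of Theorem 1. ∎

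## 4. Analytic results for cigar- and disk-shaped superfluids

This section uses ordinary perturbation theory and the TF approximation, in which quantum pressure is dropped. The theorems do not depend on it.

### 4.1. Weak-coupling and TF limits

For small $n$, expand $\sqrt p\simeq\varphi_0+\sum_{j\ge1}c_j\varphi_j$ in radial oscillator states of excitation energy $2j$. To first order, $c_j=-n^\gamma\langle\varphi_j|\varphi_0^{2\gamma}|\varphi_0\rangle/(2j)$. Equation (3) gives $\varphi_0\chi=\sum c_j'\varphi_j/(2j)$. Hence $K-1/(4n)=n\sum c_j'^2$ and $m=\sum c_j'^2/j$. Evaluating the Laguerre integrals yields

$$
K-\frac1{4n}\simeq C_2\,n^{2\gamma-1},\qquad m\simeq C_3\,n^{2\gamma-2}, \tag{29}
$$

$$
C_k=\frac{\gamma^2}{4\pi^{d\gamma}(1+\gamma)^d}\sum_{j\ge1}\frac{(d/2)_j}{j!\,j^k}\Big(\frac\gamma{1+\gamma}\Big)^{2j},
$$

where $(\cdot)_j$ is the rising factorial. For a cigar-shaped BEC, $C_k={\rm Li}_k(1/4)/(16\pi^2)$.

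In the TF limit $f^{2\gamma}=(\mu-y^2/2)_+$, so $\mu\propto n^q$ with $q=2\gamma/(2+d\gamma)$. The profile is self-similar, with mean square width $\sigma^2=\int y^2p=dq\mu/(1+q)$. Equation (3) is solved by $\nabla_y\chi=y\sigma'/\sigma$, and

$$
m=\sigma'^2=\frac{d\,q^3}{4(1+q)}\,\frac{\mu}{n^2}. \tag{30}
$$

At any density, (15) extended to $g=y^2$ and the Cauchy-Schwarz inequality give $|(\sigma^2)'|\le2\sigma\sqrt m$. The virial theorem for (2) expresses $\sigma$ through $\mu$. Together they give

$$
m\ge\sigma'^2,\qquad n\sigma^2=\int_0^n\mu+\Big(\frac d2-\frac1\gamma\Big)\Big(n\mu-\int_0^n\mu\Big). \tag{31}
$$

The bound is an equality in the TF limit. At weak coupling it equals the $j=1$ term of (29), which is within 3.4% of the sum in all four cases. An analytic formula for $\mu$ thus supplies an analytic estimate of $m$, although Theorem 1 requires the exact coefficients.

### 4.2. Dynamics: Sound

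Linearizing (5) and (8) about a uniform state gives

$$
\omega^2=\frac{n\mu'k^2+\varepsilon^2nKk^4}{1+\varepsilon^2n^2mk^2}. \tag{32}
$$

The coefficient of $\varepsilon^2k^4$ in its expansion is $nK-n^3\mu'm$. This tends to $1/4$ at weak coupling and is negative in the TF limit. KS found such a change of sign within their Gaussian model. Equation (9) gives $+1/4$ at every density, so it has the wrong sign for a dense cloud.

For a TF cigar of radius $R_\perp=\sqrt{2\mu}$, equation (30) gives

$$
n^2m=\frac{\gamma^3R_\perp^2}{4(1+\gamma)^2(1+2\gamma)} .
$$

This is $R_\perp^2/48$ for bosons and $2R_\perp^2/175$ for fermions. Both agree with the 3D results of [7] and CLC, which is an independent check on $m$.

### 4.3. Dynamics: Breathing oscillation and free expansion

Let $V=\kappa(t)x^2/2$, with $\kappa=1$ in equilibrium. In the TF limit the 3D cloud dilates by factors $\ell$ along $x$ and $\ell_\perp$ along $y$, where [19]

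$$
\ddot\ell+\kappa\ell=\frac{(\ell^D\ell_\perp^d)^{-\gamma}}{\ell},\qquad\varepsilon^2\ddot\ell_\perp+\ell_\perp=\frac{(\ell^D\ell_\perp^d)^{-\gamma}}{\ell_\perp}. \tag{33}
$$

The reduced equation (8), with (30) and without the $K$ terms, has the exact solution $n=\ell^{-D}n_{\rm eq}(x/\ell)$, $v=x\dot\ell/\ell$. Along a fluid path $\sigma$ is proportional to $s=\ell^{-Dq/2}$. The last bracket in (8) is $n^2\sigma'\ddot\sigma=\frac12qn\sigma^2\ddot s/s$, and $\nabla(n\sigma^2)=d\,n\nabla\mu$. Hence

$$
\ddot\ell+\kappa\ell=\ell^{-1-Dq}\Big(1+\frac{dq}2\,\varepsilon^2\frac{\ddot s}s\Big). \tag{34}
$$

For comparison, (33) can be rearranged exactly as

$$
\ddot\ell+\kappa\ell=\ell^{-1-Dq}\Big(1+\varepsilon^2\frac{\ddot\ell_\perp}{\ell_\perp}\Big)^{dq/2},\qquad\ell_\perp=s\Big(1+\varepsilon^2\frac{\ddot\ell_\perp}{\ell_\perp}\Big)^{-1/(2+d\gamma)} .
$$

For motions without fast transverse oscillation, this differs from (34) only at order $\varepsilon^4$, at any amplitude. The adiabatic equation omits the whole $\varepsilon^2$ term.

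For small oscillations, using $dD=2$, the frequencies are

$$
\begin{aligned}
\text{3D:}&\quad(\omega^2-2-D\gamma)(\varepsilon^2\omega^2-2-d\gamma)=2\gamma^2,\\
\text{adiabatic:}&\quad\omega^2=2+Dq,\\
\text{present:}&\quad\omega^2=\frac{2+Dq}{1+\varepsilon^2q^2/2}.
\end{aligned} \tag{35}
$$

Table 1 evaluates these formulae at the anisotropies used by BA. The error falls by a factor between 14 and 26.

**Table 1.** Squared breathing frequency in the TF limit from (35), in units of the squared weak trap frequency, for $\lambda=1/4$ (cigar) and $\lambda=4$ (disk).

| System | $q$ | 3D | Adiabatic [1–4] | Present |
|---|---|---|---|---|
| Bose, cigar | 1/2 | $(67-\sqrt{3849})/2=2.47985$ | 2.50000 | $320/129=2.48062$ |
| Bose, disk | 2/3 | $26-\sqrt{516}=3.28437$ | 3.33333 | $240/73=3.28767$ |
| Fermi, cigar | 2/5 | $28-\sqrt{656}=2.38750$ | 2.40000 | $160/67=2.38806$ |
| Fermi, disk | 1/2 | $23-\sqrt{401}=2.97502$ | 3.00000 | $128/43=2.97674$ |

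For free expansion, set $\kappa=0$ and start from rest at $\ell=1$. Then (34) integrates to

$$
\dot\ell^2=\frac2{Dq}\,\frac{1-\ell^{-Dq}}{1+\frac12\varepsilon^2q^2\ell^{-2-Dq}} .
$$

Transverse inertia slows the early expansion and leaves the final velocity unchanged.

## 5. Conclusion

We have obtained 1D and 2D equations for cigar- and disk-shaped Bose and Fermi superfluids whose three coefficients $\mu$, $K$ and $m$ all come from the transverse ground state. Their error in density and current is $O(\varepsilon^4)$ at any fixed point of the dimensional crossover. An adiabatic equation has an error of at least order $\varepsilon^2$, and with an interpolated nonlinear term its error in general does not vanish as $\varepsilon\to0$.

The theorems compare states of equal chemical potential in the interior of the cloud, and their constants are not explicit. Theorem 1 covers smooth driving, up to the formation of a shock or vacuum or the arrival of the disturbance at the edge. The last restriction is absent for a filled ring or periodic box. The regular solutions we construct solve the reduced equations to the required order; we have not proved uniform well-posedness of the untruncated system. Breathing and expansion of the whole cloud, which move the edge, have been treated only in the TF approximation.
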